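\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Simulating quantum circuit expectation values at every angle scale\\
by resummed Clifford perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clifford perturbation theory estimates an expectation value from the Pauli paths that contain few sine factors. For $N$ rotations with random angles of size $\theta$, the required order can be as large as $N\theta^2$, and existing guarantees of efficiency end near $\theta\sim N^{-1/2}$. We give a resummed series that has no such limit. For every $n$-qubit circuit of Clifford gates and $N$ Pauli rotations whose angles have arbitrary magnitudes and independent random signs, it estimates a Pauli expectation value to root-mean-square error $\epsilon$ in time $\poly(n)\,N^{O(\log(1/\epsilon))}$. The exponent does not depend on the angles, the depth or the connectivity, and neither noise nor scrambling is assumed. We prove a bound of the same form for individual randomized-compiling instances of Clifford circuits with arbitrary few-qubit coherent errors below a constant strength. The symmetry of the signs is needed: a bias of $N^{-1/2+\gamma}$, for any fixed $\gamma>0$, makes the problem BQP-hard.
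\end{abstract}

\section{Introduction}

Clifford circuits can be simulated at any size \cite{AG}, so they are a natural reference for testing quantum hardware. Coherent errors and variational parameters add many small rotations to such circuits. Stabilizer decompositions and Monte Carlo methods handle these rotations at a cost exponential in $\sum_j|\theta_j|$, where $\theta_j$ is the distance of the $j$th angle from a Clifford value \cite{Bravyi,Bennink,Rall}. Begu\v{s}i\'c, Hejazi and Chan \cite{BHC} proposed Clifford perturbation theory, a heuristic that expands the Heisenberg-evolved observable in Pauli paths and keeps those with at most $K$ sine factors.

Guarantees for this truncation came later. Lerch et al.\ \cite{Lerch} proved that it is efficient in the worst case for angles of size $\theta=O(1/N)$, and on average for independent random angles of size $\theta=O(N^{-1/2})$. Meyer et al.\ \cite{Meyer} reached the same range with a Taylor expansion and noted that no more efficient method was known for near-Clifford circuits. Beyond this range the average-case bounds call for an order $K\sim N\theta^2$, and hence for a cost exponential in $N\theta^2$. Other guarantees for Pauli paths allow large angles, but they rely on noise \cite{Aharonov,Fontana} or on layers whose distribution is invariant under single-qubit Clifford gates \cite{Angrisani}. A noiseless circuit with many small rotations has neither property.

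Here we remove the dependence on $N\theta^2$. We change what is counted as one order of the expansion. A random sample of the gates, drawn with probabilities proportional to $\sin^2\theta_j$, identifies the directions in which the accumulated rotation is no longer small. Rotations in those directions are summed to all orders. A path is charged only when it anticommutes with a gate that opens a new direction. The root-mean-square error at order $K$ is then at most $(3/4)^{K+1}$ for every circuit, and the terms up to that order can be approximated in time $N^{O(K)}$. The resulting algorithm is polynomial at constant precision and quasi-polynomial at inverse-polynomial precision. We apply it to variational circuits with small-angle initializations of any width, and we extend it to general local coherent errors under randomized compiling. All results are analytical.

\section{Method}\label{sec:method}

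We want to estimate
\begin{equation}
f=\langle 0^{\otimes n}|U^\dagger OU|0^{\otimes n}\rangle,\qquad
U=C_NU_N\cdots C_1U_1C_0,\qquad U_j=e^{-i\theta_jP_j/2},
\end{equation}
where $O$ and $P_j$ are Pauli strings, the $C_j$ are Clifford unitaries, and $N\ge2$. Gates are numbered in the order in which they act on the state. Running times count arithmetic operations.

\begin{theorem}\label{thm:main}
Let $\theta_j=s_j\phi_j$, where the $\phi_j$ are arbitrary real numbers and the $s_j$ are independent uniform signs. For $0<\epsilon\le1/2$, a randomized classical algorithm that is given the circuit and its angles returns $\hat f$ with
\[
\E(\hat f-f)^2\le\epsilon^2
\]
in time $\poly(n)\,N^{O(\log(1/\epsilon))}$. The average is over the signs and the algorithm's coins. The constants in the running time are absolute.
\end{theorem}

By conditioning on the magnitudes, the theorem covers all independent angles whose distributions are symmetric about multiples of $\pi/2$.

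We first pass to the Clifford interaction picture of Ref.~\cite{BHC}. Write $\phi_j=m\pi/2+\phi_j'$ with $m$ an integer and $|\phi_j'|\le\pi/4$. Up to a phase, $U_j$ is the product of a rotation by $s_j\phi'_j$, the Clifford gate $e^{-im\pi P_j/4}$, and, if $s_j=-1$, the Pauli gate $P_j^m$. Move all Clifford and Pauli gates to the end and absorb them into $O$. The Pauli gates change only the signs of later angles and the known overall sign of $O$. Each new sign equals $s_j$ times a function of $s_1,\dots,s_{j-1}$, so the new signs are again independent and uniform. After deleting trivial rotations, we may assume that
\[
U=U_N\cdots U_1,\qquad 0<\phi_j\le\pi/4 .
\]

A rotation acts on a Pauli string $Q$ by
\begin{equation}\label{eq:rule}
U_j^\dagger QU_j=\begin{cases}Q,&[P_j,Q]=0,\\
\cos\phi_j\,Q+s_j\sin\phi_j\,(iP_jQ),&\{P_j,Q\}=0.\end{cases}
\end{equation}
Iterating from $Q_N=O$ produces sequences of strings $Q_N,\dots,Q_0$, taken up to phase. At gate $j$ a sequence either \emph{commutes}, \emph{stays} (the cosine branch) or \emph{jumps} (the sine branch). It is determined by its set $S$ of jumps. Let $x(Q)\in\mathbb F_2^n$ mark the qubits on which $Q$ is $X$ or $Y$, and put $x_j=x(P_j)$. A sequence contributes to $f$ only if $x(Q_0)=0$, in which case we call it a \emph{path}. Thus
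\begin{equation}\label{eq:paths}
f=\sum_{\text{paths }S}\kappa_S\,s^S\,w(S),\qquad
s^S=\prod_{j\in S}s_j,\qquad
w(S)=\prod_{\text{jumps}}\sin\phi_j\prod_{\text{stays}}\cos\phi_j,
\end{equation}
with fixed signs $\kappa_S$. The monomials $s^S$ are orthonormal. The mean square of any sum over paths, with weights that do not depend on the signs, is therefore the sum of the squared weights.

Ordinary Clifford perturbation theory sorts Eq.~\eqref{eq:paths} by $|S|$. To define the resummed series, draw a set $B$ of gates, including each $j$ independently with probability
\begin{equation}
\beta_j=2\sin^2\phi_j\le1 .
\end{equation}
For a path $S$, define
\begin{equation}
V_0=\{0\},\qquad V_j=\spn\{x_l:\ l\le j,\ l\in B\cup S\}.
\end{equation}
Note that $x(Q_j)\in V_j$. Gate $j$ is \emph{new} if $x_j\notin V_{j-1}$. A new gate is a \emph{pivot} if it lies in $B\cup S$, so the pivots are the gates at which $V_j$ grows. A pivot is \emph{marked} if the path stays or jumps there. The \emph{order} $k_B(S)$ is the number of marked pivots.

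The same sample is used to estimate the cosines. Let $w_B(S)$ be obtained from $w(S)$ as follows. At each new gate where the path stays, replace $\cos\phi_j$ by $1$ if $j\notin B$, and by
\begin{equation}\label{eq:c}
c_j=1-\frac{1-\cos\phi_j}{\beta_j}=1-\frac1{2(1+\cos\phi_j)}\in\Big(0,\frac34\Big]
\end{equation}
if $j\in B$. The resummed series and its truncation are
\begin{equation}
F_B=\sum_S\kappa_Ss^Sw_B(S),\qquad
F_B^{(K)}=\sum_{S:\,k_B(S)\le K}\kappa_Ss^Sw_B(S).
\end{equation}

\begin{lemma}\label{lem:mean}
For every choice of signs, $\E_BF_B=f$.
\end{lemma}
\begin{proof}
Fix a path. Its $j$th factor depends only on $B\cap\{1,\dots,j\}$, and whether $j$ is new depends only on $B\cap\{1,\dots,j-1\}$. Since $(1-\beta_j)+\beta_jc_j=\cos\phi_j$, the conditional mean of the $j$th factor, given the earlier part of $B$, is always the $j$th factor of $w(S)$. Averaging over the gates $N,N-1,\dots,1$ in turn gives $\E_Bw_B(S)=w(S)$.
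\end{proof}

The next bound is the central step. It contains no reference to the size of the angles.

\begin{lemma}\label{lem:tail}
With $\lambda=16/9$,
\begin{equation}\label{eq:moment}
\E_B\sum_S\lambda^{k_B(S)}w_B(S)^2\le1 .
\end{equation}
Consequently $\E F_B^2\le1$ and $\E(F_B-F_B^{(K)})^2\le(3/4)^{2(K+1)}$, where $\E$ averages over $B$ and the signs.
\end{lemma}
\begin{proof}
Let $V$ be a subspace and $Q$ a string with $x(Q)\in V$. Consider the partial sequences $Q_j=Q,\dots,Q_N=O$, and continue the subspaces from $V_j=V$ by the rule above. To each sequence assign the product of its squared factors at the gates $j+1,\dots,N$, with an extra $\lambda$ for each marked pivot. Let $M_j(Q,V)$ be the sum of these products, averaged over $B$. We show by downward induction on $j$ that
\begin{equation}\label{eq:ind}
\sum_{Q:\,x(Q)\in V}M_j(Q,V)\le1\qquad\text{for every }V .
\end{equation}
The case $j=0$, $V=\{0\}$ is Eq.~\eqref{eq:moment}. The case $j=N$ holds because $M_N(Q,V)=\delta_{Q,O}$.

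Suppose first that $x_j\in V$. If $Q$ commutes with $P_j$, then $M_{j-1}(Q,V)=M_j(Q,V)$. Otherwise
\[
M_{j-1}(Q,V)=\cos^2\phi_j\,M_j(Q,V)+\sin^2\phi_j\,M_j(P_jQ,V).
\]
Multiplication by $P_j$ permutes the anticommuting strings with $x(Q)\in V$, so the sum in Eq.~\eqref{eq:ind} is unchanged.

Suppose now that $x_j\notin V$, and let $V'=V\cup(V+x_j)$. Then
\[
M_{j-1}(Q,V)=(1-\beta_j)M_j(Q,V)+
\begin{cases}
\beta_jM_j(Q,V'),&[P_j,Q]=0,\\
\beta_j\lambda c_j^2M_j(Q,V')+\lambda\sin^2\phi_j\,M_j(P_jQ,V'),&\{P_j,Q\}=0.
\end{cases}
\]
We have $\lambda c_j^2\le1$ and $\lambda\sin^2\phi_j\le\beta_j$. Moreover, $x(Q)\in V$ and $x(P_jQ)\in V+x_j$ lie in the two disjoint halves of $V'$. Hence
\[
\sum_{x(Q)\in V}M_{j-1}(Q,V)\le(1-\beta_j)\sum_{x(Q)\in V}M_j(Q,V)+\beta_j\sum_{x(Q)\in V'}M_j(Q,V')\le1 .
\]
The two consequences follow from the orthonormality of the monomials.
\end{proof}

The truncated series may still contain exponentially many paths, since only the marked pivots are limited in number. We evaluate it by merging strings that differ by a suitable stabilizer of the input state.

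\begin{lemma}\label{lem:eval}
Fix $B$, $K$ and $0<\tau<1$, and let $D=(2N+1)^K$. In time $\poly(n)\,DN\tau^{-1}\log(2/\tau)$ one can compute a number $\tilde F_B$ with $\E_s(\tilde F_B-F_B^{(K)})^2\le DN\tau$.
\end{lemma}
\begin{proof}
The \emph{pattern} of a path is the pair $(J,J')$, where $J$ is its set of marked pivots and $J'=J\cap S$. There are at most $D$ pairs with $|J|\le K$. A pattern fixes the subspaces, because $V_j=\spn\{x_l:l\le j,\ l\in B\cup J\}$. We enumerate the pairs, retaining those for which every $j\in J$ is new and $J\setminus J'\subseteq B$.

For one such pattern, define linear maps $T_j$ by their action on a string $Q$:
\begin{center}
\begin{tabular}{lll}
gate $j$ & $[P_j,Q]=0$ & $\{P_j,Q\}=0$\\\hline
not new & $Q$ & $U_j^\dagger QU_j$\\
new, $j\notin B\cup J$ & $Q$ & $Q$\\
new, $j\in B\setminus J$ & $Q$ & $0$\\
$j\in J\setminus J'$ & $0$ & $c_jQ$\\
$j\in J'$ & $0$ & $s_j\sin\phi_j\,(iP_jQ)$
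\end{tabular}
\end{center}
Put $r_j(Q)=\langle0^{\otimes n}|T_1\cdots T_j(Q)|0^{\otimes n}\rangle$. The paths with this pattern sum to $r_N(O)$. Write $T_j(Q',Q)$ for the coefficient of $Q'$ in $T_j(Q)$. We propagate $r_j$ forward together with a \emph{mass} $m_j$:
\begin{equation}\label{eq:forward}
r_j(Q)=\sum_{Q'}T_j(Q',Q)\,r_{j-1}(Q'),\qquad
m_j(Q)=\sum_{Q'}T_j(Q',Q)^2\,m_{j-1}(Q').
\end{equation}
Initially $r_0(Q)=m_0(Q)$ is $1$ if $x(Q)=0$ and $0$ otherwise. The masses do not depend on the signs, and both functions vanish unless $x(Q)\in V_j$.

\emph{Merging.} Let $L_j$ be the group of strings $Z^z$ with $z\cdot v=0$ for all $v\in V_j$. Then $L_j\subseteq L_{j-1}$, and $T_j(QZ)=T_j(Q)Z$ for $Z\in L_j$. Indeed, in the second row of the table $T_j$ is the identity, and in all other rows $x_j\in V_j$, so $Z$ commutes with $P_j$. By induction $r_j(QZ)=r_j(Q)$, and $m_j$ is constant on each coset $QL_j$. It suffices to store one representative per coset. A canonical representative, with its sign, is found by Gaussian elimination. Each stored coset contributes to at most two cosets at the next gate.

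\emph{Counting.} The total mass of the cosets, $|L_j|^{-1}\sum_Qm_j(Q)$, is initially $1$ and never increases. In the first two rows, $T_j$ is orthogonal and $L_j=L_{j-1}$. In the last three rows, $|L_j|=|L_{j-1}|/2$ and exactly half of each old coset commutes with $P_j$. Equation~\eqref{eq:forward} then uses only one half of each old coset, and it uses each string once, with a coefficient of modulus at most $1$.

After each gate we delete the cosets of mass below $\tau$, setting $r_j$ and $m_j$ to zero on them. At most $1/\tau$ cosets remain. Merging by sorting gives the stated time.

\emph{Error.} The deletions remove a set of paths that does not depend on the signs. Let $\mu_j(Q)$ be the sum of the squared weights of the continuations from $Q_j=Q$ to $Q_N=O$ allowed by the pattern. Every column of every $T_l$ has Euclidean norm at most $1$, so $\sum_Q\mu_j(Q)\le1$. Group the removed paths by the first gate at which they meet a deleted coset. Their squared weights sum to
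\begin{equation}\label{eq:prune}
\sum_{j=1}^N\ \sum_{Q\text{ deleted at }j}m_j(Q)\,\mu_j(Q)\le N\tau ,
\end{equation}
where $m_j$ is the mass just before deletion. Different patterns contain different paths, so their mean-square errors add.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose
\[
K=\lfloor\log_{4/3}(3/\epsilon)\rfloor,\qquad R=\lceil9/\epsilon^2\rceil,\qquad\tau=\frac{\epsilon^2}{9DN}.
\]
Draw $R$ independent samples $B$ and return the average of $\tilde F_B$. By Lemmas~\ref{lem:mean} and~\ref{lem:tail}, the average of $F_B$ differs from $f$ by at most $R^{-1/2}$ in root mean square. The triangle inequality bounds the total error by
\[
R^{-1/2}+(3/4)^{K+1}+(DN\tau)^{1/2}\le\epsilon .
\]
The time is $\poly(n)\,\epsilon^{-4}N^2(2N+1)^{2K}\log(2/\tau)$.
\end{proof}

Several ingredients come from earlier work. Orthogonality of Pauli paths underlies the average-case bounds of Refs.~\cite{Aharonov,Fontana,Lerch,Angrisani}. Closest to our argument is the work of Nemkov, Kiktenko and Fedorov \cite{Nemkov}. They discard a branch when $x(Q)$ leaves the span of the remaining generators, and they observe that only one choice of branches survives among linearly independent generators. Related linear algebra drives the compression schemes of Refs.~\cite{Pashayan,LiuClark,Clifft}. The cost of all these span-based methods remains exponential in general. Testing elements against the span of a random sample is a technique from graph algorithms \cite{KKT}. What we add is to sample the span at a rate set by the angles, to reuse that sample for the cosines, and to expand in marked pivots.

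\section{Analytical examples}

\subsection{Small-angle variational circuits}

Two simple circuits show why both the resummation and the sampling are needed. In each, all magnitudes equal a small $\phi$.

First take one qubit, $P_j=X$ and $O=Z$, so that $f=\cos\sum_j\theta_j$. The squared weight of the paths with $k$ jumps is the binomial probability of $k$ successes in $N$ trials at rate $\sin^2\phi$, for even $k$. If $N\sin^2\phi\to\infty$, ordinary truncation at any $K\le\frac12N\sin^2\phi$ has mean-square error tending to $1/2$. The dependence on $N\theta^2$ is therefore a real property of that series. In the resummed series every path has order at most one.

Next take $N\approx\phi^{-2}$ qubits, $P_j=X_j$ and $O=Z_1\cdots Z_N$. There is one path, and $f=\cos^N\phi\approx e^{-1/2}$. If we used the span of all the gates, this path would have order $N$, and the exponent in the running time would diverge as $\phi\to0$. With sampling its order is $|B|$, whose mean is about $2$.

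For general variational circuits we obtain the following.

\begin{corollary}\label{cor:vqa}
Let the angles be independent and symmetrically distributed about multiples of $\pi/2$, let the input be any pure product state, and let the observable be $\sum_{a=1}^Ah_aO_a$ with Pauli strings $O_a$ and $\sum_a|h_a|\le h$, where $h\ge1$. For $0<\epsilon,\delta\le1/2$, the cost function and any component of its gradient can each be estimated to within $\epsilon$, with probability at least $1-\delta$, in time $A\,(n+N)^{O(\log(h/\epsilon\delta))}$.
\end{corollary}
\begin{proof}
A derivative is half the difference of two cost values in which one angle is shifted by $\pm\pi/2$, and such a shift is a Clifford gate. Apply Theorem~\ref{thm:main} to each term with error $\epsilon\sqrt\delta/h$, and use the triangle and Chebyshev inequalities.

It remains to treat the input. Up to a Clifford gate, each qubit is in a state $e^{-ibY/2}e^{-iaX/2}|0\rangle$ with $|a|,|b|\le\pi/4$, as one sees by rotating the largest Bloch component onto $+Z$. This adds $2n$ initial rotations with fixed signs. By Eq.~\eqref{eq:rule}, each of $I,X,Y,Z$ has at most one continuation through these two rotations that ends in $I$ or $Z$. Distinct paths thus still have distinct monomials in the random signs, which is all that the proof uses.
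\end{proof}

Gaussian and uniform initializations of small width were proposed as a way to avoid barren plateaus (see, e.g., Ref.~\cite{Zhang}), and it has been asked whether their absence forces classical simulability \cite{Cerezo}. Meyer et al.\ \cite{Meyer} conjectured that just above the width $N^{-1/2}$ there is a window with polynomially small gradients and super-polynomial simulation cost. At width $N^{-1/2+\gamma}$, the earlier average-case bounds give a cost exponential in $N^{2\gamma}$. For $n,A,h\le\poly(N)$, Corollary~\ref{cor:vqa} resolves any inverse-polynomial gradient in time $N^{O(\log N)}$, at every width. Any quantum speedup in such a window is therefore at most quasi-polynomial. This statement concerns the random initial point and does not cover the points reached by training.

\subsection{Coherent error in Clifford circuits}

Randomized compiling \cite{WE} surrounds each Clifford layer with a random Pauli frame and its correction. We take the frames to be ideal, so that each error is conjugated by a random Pauli string. The average over frames is a Clifford circuit with Pauli noise, which is easy to simulate. A single compiled instance, as studied in Ref.~\cite{Sun}, remains a non-Clifford unitary circuit.

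If the errors in a layer are over-rotations about Pauli strings that are independent as binary vectors, the frame gives them independent uniform signs. Theorem~\ref{thm:main} then applies to the individual instance, whatever the size of the errors. General errors are not of this form. Even for one qubit, the signs given to $X$, $Y$ and $Z$ multiply to $1$, and paths that differ in their jumps can interfere. The method nevertheless extends to this case.

\begin{theorem}\label{thm:rc}
For every $\ell$ there is an $\eta_\ell>0$ with the following property. Insert into an arbitrary Clifford circuit $N\ge2$ gates $\Gamma_jW_j\Gamma_j$. Here $W_j$ is any unitary on $\ell$ qubits with $\|W_j-1\|\le\eta_\ell$, and the $\Gamma_j$ are independent uniform Pauli strings on those qubits. Given the circuit, the $W_j$ and the $\Gamma_j$, a randomized classical algorithm estimates a Pauli expectation value on the input $|0^{\otimes n}\rangle$ to root-mean-square error $\epsilon\le1/2$ in time $\poly(n)\,N^{O_\ell(\log(1/\epsilon))}$.
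\end{theorem}

The proof is in Appendix~\ref{app:rc}. The threshold $\eta_\ell$ is independent of $n$ and $N$, so the total error of the circuit may be arbitrarily large. Both theorems also allow stochastic Pauli noise: one samples $O(\epsilon^{-2})$ fault configurations, treats the faults as Clifford gates, and averages the estimates.

\section{Conclusion}

We have shown that Clifford perturbation theory can be resummed into a series that converges at a universal geometric rate when the signs of the angles are random. This extends the provably simulable range from angles of size $N^{-1/2}$ to angles of every size, and a variant of the argument covers weak local errors of arbitrary form under randomized compiling. The guarantee is an average over the signs or frames, and Appendix~\ref{app:bias} shows that a small bias already restores BQP-hardness. Our exponents are large, and we make no claim about practical performance. We also leave open whether the dependence on $1/\epsilon$ can be made polynomial.

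\appendix
\section{General local errors}\label{app:rc}

We prove Theorem~\ref{thm:rc}. Constants in $O(\cdot)$ depend only on $\ell$. We fix a large constant $C$ first and a small $\eta=\eta_\ell$ afterwards. Norms of operators and maps refer to the inner product in which the Pauli strings are orthonormal.

In the interaction picture, the Pauli strings on the qubits of $W_j$ become a group $\cG_j\cong\mathbb F_2^{2\ell}$, taken up to phase. Let $\cS_j$ denote conjugation by $\Gamma_j$. If a map $T$ sends each $Q$ to a combination of strings $EQ$ with $E\in\cG_j$, then $\cS_jT\cS_j$ multiplies the coefficient of $EQ$ by a character $\chi_j(E)$. These characters are independent and uniform. Distinct sequences $Q_j,\dots,Q_N=O$ therefore carry orthonormal products of characters.

\paragraph{Decomposing one error.}
Fix a location $j$ and a subspace $V\subseteq\mathbb F_2^n$. Everything in this and the next paragraph depends on both. Let $\cG^{(0)}=\{E\in\cG_j:x(E)\in V\}$. Up to a phase we can write
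\begin{equation}\label{eq:factor}
W_j=e^{-i\Lambda}e^{-i\Lambda_0},\qquad
\Lambda=\tfrac12\sum_{E\in\cG_j\setminus\cG^{(0)}}h_EE,\qquad h_E=O(\eta),
\end{equation}
where $\Lambda_0$ is a real combination of the non-identity strings in $\cG^{(0)}$. This follows from the inverse function theorem. The map $(\Lambda,\Lambda_0)\mapsto e^{-i\Lambda}e^{-i\Lambda_0}$ into $SU(2^\ell)$ has an invertible derivative at zero, and there are only finitely many subgroups $\cG^{(0)}$. The Heisenberg action of $W_j$ is $\cW e^{\cJ}$, where $\cJ=i[\Lambda,\cdot\,]$ and $\cW$ is the orthogonal map $Q\mapsto e^{i\Lambda_0}Qe^{-i\Lambda_0}$.

For $i=1,2,\dots$, choose $E_i\notin\cG^{(i-1)}$ with the largest value $a_i=|h_{E_i}|$, and let $\cG^{(i)}$ be generated by $\cG^{(i-1)}$ and $E_i$. Stop when all remaining coefficients vanish. This gives $a_1\ge\dots\ge a_r>0$ with $r\le2\ell$. The vectors $x(E_i)$ are independent modulo $V$, and we put $V^{(i)}=V+\spn\{x(E_1),\dots,x(E_i)\}$. Let $\cJ_i$ be the part of $\cJ$ with $E\in\cG^{(i)}\setminus\cG^{(i-1)}$. It is real and antisymmetric, with $\|\cJ_i\|\le4^\ell a_i$. Also $\|\cJ_iQ\|\ge a_i$ for any string $Q$ that anticommutes with $E_i$.

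Expand the exponentials in words in the letters $\cJ_1,\dots,\cJ_i$, and write
\[
e^{\cJ_1+\dots+\cJ_i}-e^{\cJ_1+\dots+\cJ_{i-1}}=\cD_i^++\cD_i^- .
\]
Here $\cD_i^+$ collects the words in which $\cJ_i$ occurs a positive even number of times, and $\cD_i^-$ those in which it occurs an odd number of times. Thus $\cD_i^+$ multiplies strings by elements of $\cG^{(i-1)}$, and $\cD_i^-$ multiplies them by elements of $\cG^{(i)}\setminus\cG^{(i-1)}$. We have $\|\cD_i^-\|=O(a_i)$.

We sample the even terms with a randomized telescoping sum, a device familiar from unbiased Monte Carlo estimation \cite{RG}. Draw a level $p\in\{0,\dots,r\}$ with probabilities $\omega_i=Ca_i^2$ for $i\ge1$ and $\omega_0=1-\sum_{i\ge1}\omega_i$, which is positive for small $\eta$. Let $\beta_i=\Pr[p\ge i]$, so that $Ca_i^2\le\beta_i\le2\ell Ca_i^2$. Define
\[
\cA_p=1+\sum_{i\le p}\frac{\cD_i^+}{\beta_i},\qquad
\cM_{pp}=\cA_p+\sum_{i\le p}\cD_i^-,\qquad
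\cM_{pq}=\cD_q^-\quad(q>p).
\]
Then $\E_p\sum_{q\ge p}\cM_{pq}=e^{\cJ}$. Let $\Pi=\Pi^V$ project onto the strings with $x(Q)\in V$. Let $\Pi_p$ project onto those among them that commute with $E_1,\dots,E_p$. The unmarked part of the gate is $\cN_p=\Pi_p\cA_p\Pi_p$, and a variable $z$ counts everything else:
\begin{equation}\label{eq:Mz}
\cM_{pq}(z)=\delta_{pq}\cN_p+z\,(\Pi\cM_{pq}-\delta_{pq}\cN_p).
\end{equation}

\paragraph{Local estimate.}
For a real vector $v$, let $y^2=\sum_{i\le p}\|\cJ_iv\|^2/a_i^2$. We claim that
\begin{equation}\label{eq:damp}
\|(\cA_p-1)v\|=O(y/C),\qquad
\|\cA_pv\|^2\le\|v\|^2-\frac{y^2}{4\ell C}.
\end{equation}
Consider a word $\cJ_{i_1}\cdots\cJ_{i_m}$ in $\cD_i^+$, with $i\le p$. It has $\prod_ka_{i_k}\le a_i^2a_1^{m-2}$. Applying $\|\cJ_lv\|\le a_ly$ to its last letter, and by antisymmetry also to its first, gives
\[
\|\cJ_{i_1}\cdots\cJ_{i_m}v\|\le4^{\ell m}a_i^2a_1^{m-2}y,\qquad
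|\langle v,\cJ_{i_1}\cdots\cJ_{i_m}v\rangle|\le4^{\ell m}a_i^2a_1^{m-2}y^2 .
\]
There are at most $(2\ell)^m$ words of length $m$, each with weight $1/m!$, and the only word of length two is $\cJ_i^2$. Therefore
\[
\|\cD_i^+v\|=O(a_i^2y),\qquad
\langle v,\cD_i^+v\rangle\le-\tfrac12\|\cJ_iv\|^2+O(\eta a_i^2y^2).
\]
The first claim follows. Expanding the square gives
\[
\|\cA_pv\|^2\le\|v\|^2-\frac{y^2}{2\ell C}+O\Big(\frac{\eta}{C}+\frac1{C^2}\Big)y^2,
\]
which is the second claim for large $C$ and small $\eta$. In particular $\|\cA_p\|\le1$.

Now set $\lambda=1+1/(4\ell C)$. For $|z|^2=\lambda$, every string $Q$ and every level $q$,
\begin{equation}\label{eq:local}
\sum_{p\le q}\omega_p\|\cM_{pq}(z)Q\|^2\le\omega_q .
\end{equation}
For $q=0$ this holds because $\cM_{00}(z)=\Pi$. For $q\ge1$ there are three cases, in which $y$ refers to $p=q$ and $v=Q$, so that $y=O(1)$.
\begin{enumerate}
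\item Suppose $x(Q)\notin V$. Then $\cN_qQ=\Pi Q=0$, so $\|\cM_{qq}(z)Q\|=O(1/C+\eta)$. The terms with $p<q$ total $O(a_q^2)=O(\omega_q/C)$. This proves Eq.~\eqref{eq:local} for large $C$ and small $\eta$.
\item Suppose $x(Q)\in V$ and $Q$ anticommutes with some $E_i$, $i\le q$. Then $\Pi\cD_l^-Q=0$ for all $l$, so only $p=q$ contributes, and $\cM_{qq}(z)Q=z\Pi\cA_qQ$. Since $y\ge1$, its squared norm is at most $\lambda(1-1/(4\ell C))\le1$.
\item Suppose $\Pi_qQ=Q$. Again only $p=q$ contributes, and $\cM_{qq}(z)Q$ is the sum of the orthogonal vectors $\Pi_q\cA_qQ$ and $z(\Pi-\Pi_q)(\cA_q-1)Q$. Its squared norm is at most $\|\cA_qQ\|^2+(\lambda-1)\|(\cA_q-1)Q\|^2$. By Eq.~\eqref{eq:damp} this is at most $1$ for large $C$.
\end{enumerate}

\paragraph{The series.}
Draw an independent uniform number in $[0,1]$ for each location, and use it to select the level $p$ for whichever $V$ is being considered there. Define operators $b_j^V$ by
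\begin{equation}\label{eq:b}
b_N^V=\Pi^VO,\qquad
b_{j-1}^V=\sum_{q\ge p}\cS_j\cW\cM_{pq}(z)\cS_j\,b_j^{V^{(q)}},
\end{equation}
and let $F(z)=\langle0^{\otimes n}|b_0^{\{0\}}|0^{\otimes n}\rangle=\sum_kF_kz^k$.

The map $\cW$ commutes with $\Pi^V$, and $\Pi^V\cM_{pq}\Pi^{V^{(q)}}=\Pi^V\cM_{pq}$. By induction, the mean of $b_j^V$ over the levels at $z=1$ is $\Pi^V$ applied to the observable evolved exactly through locations $N,\dots,j+1$. Hence $F(1)$ is an unbiased estimator of the expectation value for every choice of frames.

Take $|z|^2=\lambda$ and average over the frames as well. Coefficients of different strings in $b_j^V$ and $b_j^{V'}$ are orthogonal, because they involve different products of characters. For fixed $p$ and $Q$, the vectors $\cW\cM_{pq}(z)Q$ with different $q$ have disjoint supports. Indeed, they consist of strings $EQ$ with $E\in\cG^{(p)}$ if $q=p$, and with $E\in\cG^{(q)}\setminus\cG^{(q-1)}$ if $q>p$. With Eq.~\eqref{eq:local} this gives
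\[
\E\|b_{j-1}^V\|^2=\sum_q\sum_Q\Big(\sum_{p\le q}\omega_p\|\cM_{pq}(z)Q\|^2\Big)\E\big|b_j^{V^{(q)}}(Q)\big|^2
\le\sum_q\omega_q\,\E\|b_j^{V^{(q)}}\|^2 ,
\]
where $b(Q)$ is the coefficient of $Q$ in $b$. By induction $\E\|b_j^V\|^2\le1$, and the same orthogonality gives $\E|F(z)|^2\le1$. Averaging over the phase of $z$ yields $\sum_k\lambda^k\E F_k^2\le1$. By the triangle inequality, $F(1)$ has root mean square $O(1)$ and $\sum_{k>K}F_k$ has root mean square $O(\lambda^{-K/2})$. It therefore suffices to take $K=O(\log(1/\epsilon))$ and $O(\epsilon^{-2})$ samples of the levels.

\paragraph{Evaluation.}
Fix one sample and expand Eq.~\eqref{eq:b}. A pattern now lists the marked locations, at which the second term of Eq.~\eqref{eq:Mz} is chosen, together with their levels $q$. At unmarked locations $q=p$. There are at most $D=(1+(2\ell+1)N)^K$ patterns with at most $K$ marks. A pattern fixes the subspaces, through $V_0=\{0\}$ and $V_j=V_{j-1}^{(q)}$. It also fixes maps $T_j$, equal to $\cS_j\cW\cN_p\cS_j$ at unmarked locations and to $\cS_j\cW(\Pi\cM_{pq}-\delta_{pq}\cN_p)\cS_j$ at marked ones. Their norms are at most $1$ and $3$, respectively.

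Every string of $\cG^{(q)}$ commutes with $L_j$, so $T_j(QZ)=T_j(Q)Z$ for $Z\in L_j$. We can thus run Eq.~\eqref{eq:forward} on cosets, as in Lemma~\ref{lem:eval}. Each stored coset contributes to $O(1)$ new ones. At a marked location the total coset mass grows by a factor of at most $9\cdot4^\ell$, since $|L_j|\ge4^{-\ell}|L_{j-1}|$. At an unmarked location,
\[
\sum_Qm_j(Q)=\sum_{Q'}m_{j-1}(Q')\|T_j^{\mathsf T}Q'\|^2\le\sum_{Q'}m_{j-1}(Q')\|\Pi_p\cW^{\mathsf T}Q'\|^2=2^{-p}\sum_{Q'}m_{j-1}(Q').
\]
To obtain the last equality, replace $Q'$ by $Q'Z$ and average over $Z\in L_{j-1}$. This leaves $m_{j-1}$ unchanged, commutes with $\cW^{\mathsf T}$, and makes the commutation signs with $E_1,\dots,E_p$ independent and uniform. As $|L_j|=2^{-p}|L_{j-1}|$, the total coset mass does not grow.

Deleting cosets of mass below $\tau$ therefore leaves at most $(9\cdot4^\ell)^K/\tau$ of them. Equation~\eqref{eq:prune} applies with $\sum_Q\mu_j(Q)\le9^K$, so each pattern has mean-square error at most $9^KN\tau$. Summing the root-mean-square errors of the patterns, we see that $\tau=\epsilon^2/(9^{K+1}ND^2)$ contributes at most $\epsilon/3$. The total time is $\poly(n)\,N^{O(\log(1/\epsilon))}$.

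Finally, the factorization~\eqref{eq:factor} concerns matrices of constant size and can be computed by the contraction that proves the inverse function theorem. The estimates above hold for the computed $\Lambda$ and $\Lambda_0$. By Eq.~\eqref{eq:b}, their rounding error changes the mean by at most $2^{O(N+n)}$ times that error, so polynomially many bits suffice. \qed

\section{A note on biased signs}\label{app:bias}

Suppose that the signs in Theorem~\ref{thm:main} are independent with a common mean $b$. The algorithm tolerates a bias of order $N^{-1/2}$, and this exponent is sharp unless BQP has quasi-polynomial classical algorithms.

\begin{proposition}
(i) Mean absolute error $\epsilon$ can be reached in time $\poly(n)\,N^{O(Nb^2+\log(1/\epsilon))}$.
(ii) For every fixed $0<\gamma\le1/2$ and $b=N^{-1/2+\gamma}$, estimating $f$ to within $0.1$ with probability at least $0.9$ is BQP-hard under randomized reductions.
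\end{proposition}
\begin{proof}
(i) Relative to uniform signs, the biased distribution has density $\prod_j(1+bs_j)$, whose mean square is $(1+b^2)^N\le e^{Nb^2}$. Run the algorithm with error $\epsilon e^{-Nb^2/2}$ and apply the Cauchy--Schwarz inequality.

(ii) It is BQP-hard to find the sign of $\langle Z_1\rangle$ for a Clifford$+T$ circuit under the promise $|\langle Z_1\rangle|\ge0.9$. Let the circuit have $t\ge1$ gates $T$, and put $m=\lceil(100\,t^{3/2})^{1/\gamma}\rceil$ and $N=mt$. Replace each $T$ by $m$ rotations about $Z$ of magnitude $\pi/(4mb)$. Their total angle has mean $\pi/4$ and standard deviation at most $\pi/(4b\sqrt m)=(\pi/4)\sqrt t\,N^{-\gamma}$. Changing one angle by $\Delta$ changes the expectation value by at most $|\Delta|$. Hence
\[
\E|f-\langle Z_1\rangle|\le(\pi/4)\,t^{3/2}N^{-\gamma}<0.01 .
\]
By Markov's inequality, $f$ lies within $0.1$ of $\langle Z_1\rangle$ with probability at least $0.9$. The estimate then has the correct sign with probability at least $0.8$.
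\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} S. Aaronson and D. Gottesman, Improved simulation of stabilizer circuits, Phys. Rev. A \textbf{70}, 052328 (2004).
\bibitem{Bravyi} S. Bravyi, D. Browne, P. Calpin, E. Campbell, D. Gosset and M. Howard, Simulation of quantum circuits by low-rank stabilizer decompositions, Quantum \textbf{3}, 181 (2019).
\bibitem{Bennink} R. S. Bennink et al., Unbiased simulation of near-Clifford quantum circuits, Phys. Rev. A \textbf{95}, 062337 (2017).
\bibitem{Rall} P. Rall, D. Liang, J. Cook and W. Kretschmer, Simulation of qubit quantum circuits via Pauli propagation, Phys. Rev. A \textbf{99}, 062337 (2019).
\bibitem{BHC} T. Begu\v{s}i\'c, K. Hejazi and G. K.-L. Chan, Simulating quantum circuit expectation values by Clifford perturbation theory, arXiv:2306.04797.
\bibitem{Lerch} S. Lerch, R. Puig, M. S. Rudolph, A. Angrisani, T. Jones, M. Cerezo, S. Thanasilp and Z. Holmes, Efficient quantum-enhanced classical simulation for patches of quantum landscapes, arXiv:2411.19896.
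\bibitem{Meyer} S. Meyer, F. Scala, F. Tacchino and A. Lucchi, Gradient scalability and Taylor surrogation of quantum cost landscapes, arXiv:2507.06344.
\bibitem{Aharonov} D. Aharonov, X. Gao, Z. Landau, Y. Liu and U. Vazirani, A polynomial-time classical algorithm for noisy random circuit sampling, arXiv:2211.03999.
\bibitem{Fontana} E. Fontana, M. S. Rudolph, R. Duncan, I. Rungger and C. C\^{\i}rstoiu, Classical simulations of noisy variational quantum circuits, arXiv:2306.05400.
\bibitem{Angrisani} A. Angrisani, A. Schmidhuber, M. S. Rudolph, M. Cerezo, Z. Holmes and H.-Y. Huang, Classically estimating observables of noiseless quantum circuits, arXiv:2409.01706.
\bibitem{Nemkov} N. A. Nemkov, E. O. Kiktenko and A. K. Fedorov, Fourier expansion in variational quantum algorithms, arXiv:2304.03787.
\bibitem{Pashayan} H. Pashayan, O. Reardon-Smith, K. Korzekwa and S. D. Bartlett, Fast estimation of outcome probabilities for quantum circuits, PRX Quantum \textbf{3}, 020361 (2022).
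\bibitem{LiuClark} Z. Liu and B. K. Clark, Classical simulability of Clifford+T circuits with Clifford-augmented matrix product states, arXiv:2412.17209.
\bibitem{Clifft} B. A. Chase and F. Labib, Clifft: Fast exact simulation of near-Clifford quantum circuits, arXiv:2604.27058.
\bibitem{KKT} D. R. Karger, P. N. Klein and R. E. Tarjan, A randomized linear-time algorithm to find minimum spanning trees, J. ACM \textbf{42}, 321 (1995).
\bibitem{Zhang} K. Zhang, L. Liu, M.-H. Hsieh and D. Tao, Escaping from the barren plateau via Gaussian initializations in deep variational quantum circuits, arXiv:2203.09376.
\bibitem{Cerezo} M. Cerezo et al., Does provable absence of barren plateaus imply classical simulability?, arXiv:2312.09121.
\bibitem{WE} J. J. Wallman and J. Emerson, Noise tailoring for scalable quantum computation via randomized compiling, Phys. Rev. A \textbf{94}, 052325 (2016).
\bibitem{Sun} D. Sun, T. Chen, J. M. Koh, N. Ma and J. Gong, Single-realization Pauli twirling for suppressing coherent error accumulation in structured quantum circuits, arXiv:2611.27703.
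\bibitem{RG} C.-H. Rhee and P. W. Glynn, Unbiased estimation with square root convergence for SDE models, Oper. Res. \textbf{63}, 1026 (2015).
\end{thebibliography}

\end{document}
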